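\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Genericity on rough graphs]{Genericity on rough graphs in the space of affine lattices: the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

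\begin{abstract}
We study Birkhoff genericity in $SL_d(\R)\ltimes(\R^d)^k/SL_d(\Z)\ltimes(\Z^d)^k$ on graphs over the horospherical subgroup $\Mat_{r\times(d-r)}(\R)$ of $SL_d(\R)$. H.~Zhang proved that almost every point of a $C^1$ graph is generic, provided that the graph meets rational affine subspaces in null sets. We show that this holds for all graphs with modulus of continuity $\omega$ if and only if $\int_0^1\omega(\delta)^d\delta^{-(d-r)-1}d\delta<\infty$. We also extend the theorem to all weighted diagonal flows and find, for each of them, the exact range of H\"older exponents in which it holds, endpoint included. When the hypothesis on rational subspaces is dropped, we identify the limit measure at almost every point.
\end{abstract}
\maketitle

\section{Introduction}

Let $a_t$ be a flow on a locally compact space $X$ preserving a probability measure $\mu$. A point $x$ is \textbf{Birkhoff generic} for $\mu$ if
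\[
\frac1T\int_0^Tf(a_tx)\,dt\longrightarrow\int_Xf\,d\mu\qquad\text{for all }f\in C_c(X).
\]
If $\mu$ is ergodic, $\mu$-almost every point is generic. This gives no information about a prescribed null set, such as a submanifold of a homogeneous space.

For diagonal flows, a number of such sets have been treated by a scheme due to Chaika and Eskin \cite{CE}. Shi \cite{Shi} dealt with orbits of expanding unipotent subgroups. In the space of lattices, Kleinbock, Shi and Weiss \cite{KSW} obtained an error rate on these orbits, Solan and Wieser \cite{SW} dealt with nondegenerate analytic curves, and Shah and Yang \cite{SY} with affine subspaces.

In the space $SL_d(\R)\ltimes(\R^d)^k/SL_d(\Z)\ltimes(\Z^d)^k$, applications such as those in \cite{DMS,FSU} lead to graphs: the lattice is parameterized by a matrix $s$, and the translation part is a function $\varphi(s)$. Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} for $d=2$, $k=1$, and H.~Zhang \cite[Theorem 1.3]{Z} in general, proved that almost every point of such a graph is generic. They assume that $\varphi$ is $C^1$, that the flow has equal weights, and that $\varphi$ satisfies rational relations only on a null set. For constant $\varphi$ and $k=1$ there are now effective results on expanding translates \cite{Kim,ADG}. For nonconstant $\varphi$, Zhang's theorem is the most general genericity result known to us.

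\begin{question}
How much regularity of $\varphi$ does this theorem need, and for which diagonal flows does it hold?
\end{question}

We answer the first part by an integral test, and show that the theorem holds for all weights, with a critical H\"older exponent that we compute.

\subsection{Notations}
We write $\|\cdot\|$ for the supremum norm and $|\cdot|$ for Lebesgue measure or absolute value. The abbreviation a.e.\ refers to Lebesgue measure unless another measure is named. Cubes and boxes have sides parallel to the axes.

Fix integers $d\ge2$, $k\ge1$, $1\le r<d$, and put $n=d-r$. Let $G'=SL_d(\R)$, $W=\Mat_{d\times k}(\R)$ and $G=G'\ltimes W$, with $(g,\xi)(g',\xi')=(gg',\xi+g\xi')$. Let $\Gamma=SL_d(\Z)\ltimes\Mat_{d\times k}(\Z)$. The spaces $X=G/\Gamma$ and $X'=G'/SL_d(\Z)$ have invariant probability measures $\mu_X$ and $\mu_{X'}$. For $x=(g,\xi)\Gamma$ and $\m\in\Z^k$ put
\[
\Lambda_\m(x)=\xi\m+g\Z^d,\qquad X_\m=\{x\in X:0\in\Lambda_\m(x)\}.
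\]
For a subgroup $R\le\Z^k$ put
\[
X_R=\bigcap_{\m\in R}X_\m,\qquad W_R=\{\xi\in W:\xi\m=0\text{ for all }\m\in R\},\qquad H_R=G'\ltimes W_R.
\]

Fix weights $b_1\ge\dots\ge b_r>0$ and $c_1\ge\dots\ge c_n>0$ with $\sum b_i=\sum c_l$, and let
\[
a_t=\diag(e^{b_1t},\dots,e^{b_rt},e^{-c_1t},\dots,e^{-c_nt}),\qquad \lambda=b_1+c_1.
\]
The flow of \cite{Z}, which we call \emph{standard}, has $b_i=n$ and $c_l=r$. Given $M\in G'$, a set $\mathcal U\subset\Mat_{r\times n}(\R)$ and a map $\varphi:\mathcal U\to\Mat_{r\times k}(\R)$, define
\begin{gather*}
u(s)=\begin{pmatrix}1_r&s\\0&1_n\end{pmatrix},\qquad
x_\varphi(s)=\left(u(s)M,\begin{pmatrix}\varphi(s)\\0\end{pmatrix}\right)\Gamma,\\
R_\varphi(s)=\{\m\in\Z^k:\varphi(s)\m\in(1_r\ \ s)M\Z^d\}.
\end{gather*}
For $M=1_d$, the group $R_\varphi(s)$ consists of the $\m$ with $\varphi(s)\m\in s\Z^n+\Z^r$. Thus the hypothesis of \cite[Theorem 1.3]{Z} on rational relations reads
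\begin{equation}\label{null}
R_\varphi(s)=\{0\}\quad\text{for a.e. }s\in\mathcal U.
\end{equation}

A \emph{modulus} is a continuous nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(\delta)/\delta$ is nonincreasing. We write $\varphi\in C^\omega$ if
\[
[\varphi]:=\sup_{s\ne s'}\frac{\|\varphi(s)-\varphi(s')\|}{\omega(\|s-s'\|)}<\infty.
\]
We call $\omega$ \emph{admissible} if, for all $M$, $\mathcal U$ and $\varphi\in C^\omega$ satisfying \eqref{null}, the point $x_\varphi(s)$ is Birkhoff generic for $\mu_X$ for a.e.\ $s\in\mathcal U$.

\subsection{Main results}

\begin{theorem}\label{standard}
For the standard flow, a modulus $\omega$ is admissible if and only if
\begin{equation}\tag{W1}\label{W1}
\int_0^1\frac{\omega(\delta)^d}{\delta^{n+1}}\,d\delta<\infty.
\end{equation}
\end{theorem}

So Zhang's theorem holds for $\alpha$-H\"older maps exactly when $\alpha>n/d$. A modulus equal to $\delta^{n/d}(\log1/\delta)^{-\beta}$ near $0$ is admissible exactly when $\beta>1/d$.

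For general weights two more conditions appear. Let $\gamma$ be the least positive number such that
\begin{equation}\label{gamma}
\sum_{i=1}^r\min(b_i,\gamma z)\ \ge\ \sum_{l=1}^n\min(c_l,z)\qquad\text{for all }z\ge0.
\end{equation}
One has $\max(n/r,b_1/c_1)\le\gamma\le b_1/c_n$. Put
\[
\alpha_1=\frac{b_1}{b_1+c_1},\qquad\alpha_*=\frac\gamma{1+\gamma},\qquad\text{so that}\qquad\max(n/d,\alpha_1)\le\alpha_*<1.
\]
The two conditions, as $\delta\to0$, are
\begin{gather}
\omega(\delta)=o(\delta^{\alpha_1}),\tag{W2}\label{W2}\\
\omega(\delta)=O(\delta^{\alpha})\quad\text{for every }\alpha<\alpha_*.\tag{W3}\label{W3}
\end{gather}
The next theorem does not assume \eqref{null}.

\begin{theorem}\label{positive}
Suppose that $\omega$ satisfies \eqref{W1}, \eqref{W2} and \eqref{W3}. Let $M$ and $\mathcal U$ be arbitrary, and let $\varphi\in C^\omega$. Then the following holds for a.e.\ $s\in\mathcal U$, with $R=R_\varphi(s)$. The point $x_\varphi(s)$ is Birkhoff generic for the $H_R$-invariant probability measure on one of the finitely many $H_R$-orbits in $X_R$. In particular, it is generic for $\mu_X$ if and only if $R=\{0\}$.
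\end{theorem}

\begin{theorem}\label{negative}
Suppose that one of the following holds:
\[
\text{\rm(a) \eqref{W1} fails;}\qquad\text{\rm(b) \eqref{W3} fails;}\qquad\text{\rm(c) }\liminf_{\delta\to0}\omega(\delta)\delta^{-\alpha_1}>0.
\]
Let $M=1_d$ and $\mathcal U=[0,1]^{rn}$. Then there is $\varphi\in C^\omega$ satisfying \eqref{null} such that, for a.e.\ $s\in\mathcal U$, the point $x_\varphi(s)$ is not Birkhoff generic for $\mu_X$.
\end{theorem}

Condition \eqref{W1} implies $\omega(\delta)=o(\delta^{n/d})$, as one sees by integrating over $[\delta,2\delta]$. For the standard flow $\alpha_1=\alpha_*=n/d$, so these two theorems contain Theorem \ref{standard}. They also give the following.

\begin{corollary}\label{holder}
Let the weights be arbitrary. If $\omega(\delta)\delta^{-\alpha_1}$ has a limit in $[0,\infty]$ as $\delta\to0$, then $\omega$ is admissible if and only if \eqref{W1}--\eqref{W3} hold. In particular, for $0<\alpha\le1$, the modulus $\delta^\alpha$ is admissible if and only if
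\[
\alpha>n/d,\qquad\alpha>\alpha_1\qquad\text{and}\qquad\alpha\ge\alpha_*.
\]
\end{corollary}

Since $\alpha_*<1$, the theorem on $C^1$ graphs holds for every weighted flow. The critical exponent itself can be admissible. For $b=(4,1)$ and $c=(3,2)$ we have $n/d=1/2$, $\alpha_1=4/7$ and $\alpha_*=3/5$, so the admissible range is $\alpha\ge3/5$.

\begin{remark}
If $\alpha_1<\alpha_*$ or $\alpha_1\le n/d$, then \eqref{W2} follows from the other two conditions, and the criterion holds for every modulus. One case is not decided here: weights with $\alpha_*=\alpha_1>n/d$, and moduli satisfying \eqref{W3} for which $\omega(\delta)\delta^{-\alpha_1}$ has lower limit $0$ and nonzero upper limit.
\end{remark}

We record a variant corresponding to \cite[Theorem 1.5 and Corollary 1.9]{Z}. Let $V^-=\{0\}\times\R^n\subset\R^d$.

\begin{corollary}\label{variant}
Let $a_t$ be standard and let $\omega$ satisfy \eqref{W1}. Let $\mathcal U$ be open, let $\xi:\mathcal U\to W$ be in $C^\omega$, and let $g:\mathcal U\to G'$ be $C^1$. Assume that the map $s\mapsto g(s)^{-1}V^-$ to the Grassmannian has invertible differential a.e. Then, for a.e.\ $s$, the point $g(s)(1_d,\xi(s))\Gamma$ is Birkhoff generic for $\mu_X$ if and only if $\xi(s)\m\notin g(s)^{-1}V^-+\Z^d$ for all $\m\in\Z^k\setminus\{0\}$.
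\end{corollary}

The case $r=d-1$ is the dynamical input for the hitting time statistics in \cite[Section 9]{Z}. There any H\"older exponent greater than $1/d$ suffices.

\subsection{Ingredients of the proof}
As in \cite{CE,FSU,Z}, we show that limit measures are invariant under a unipotent flow, apply Ratner's theorem, and exclude mass on the sets $X_\m$. We use only the most expanded entry of $s$ for the invariance, and this is what makes arbitrary weights accessible.

The main work is to exclude mass on $X_\m$. In \cite{FSU,Z} this is done with a height function whose contraction is proved by differentiating $\varphi$. We count short vectors instead. A rough $\varphi$ can follow a rational affine function of slope $e^j$ only across a certain height $\psi_j$, and above that height it obeys a transversality estimate. This controls very short vectors. The other short vectors are either far apart in time, or their differences are unusual vectors of the underlying lattice, which do not involve $\varphi$.

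Two devices are borrowed. Martingale differences, combined with Borel--Cantelli beyond the threshold $\sqrt t$, are used by Solan and Wieser \cite{SW}. Subtracting two inhomogeneous solutions is the idea behind the transference principle of Beresnevich and Velani \cite{BV}.

\subsection{Overview}
Section \ref{s:red} reduces Theorem \ref{positive} to three propositions. Two of them are proved in Sections \ref{s:rigid} and \ref{s:inv}. Section \ref{s:cells} contains the counting estimates, from which the third is deduced in Section \ref{s:mass}. Theorem \ref{negative} is proved in Section \ref{s:neg}, and Corollary \ref{variant} in Section \ref{s:var}.

\section{Reductions and proof of Theorem \ref{positive}}\label{s:red}

It suffices to consider the points of $\mathcal U$ in a fixed unit cube $\I$. We may then replace $\omega$ by $\min(\omega,\omega(1))$. A modulus is subadditive, so each entry $f$ of $\varphi$ extends from $\mathcal U\cap\I$ to all of $\Mat_{r\times n}(\R)$, within $C^\omega$, by McShane's formula
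\[
s\mapsto\inf_{s'\in\mathcal U\cap\I}\big(f(s')+[\varphi]\,\omega(\|s-s'\|)\big).
\]
Until the end of Section \ref{s:mass} we therefore assume that $\varphi\in C^\omega$ is defined everywhere, that $\omega$ is constant on $[1,\infty)$, and that \eqref{W1}--\eqref{W3} hold.

A \emph{limit measure of $s$} is a weak* limit of $\frac1T\int_0^T\delta_{a_tx_\varphi(s)}dt$ along a sequence $T\to\infty$. We use the following known result.

\begin{theorem}[{\cite{Shi}, \cite[Theorem 1.1]{KSW}}]\label{base}
For all weights and every $M\in G'$, the lattice $u(s)M\Z^d\in X'$ is Birkhoff generic for $\mu_{X'}$ for a.e.\ $s$.
\end{theorem}

Let $U_1=\{u(hE_{11}):h\in\R\}$, where $E_{11}$ is the matrix unit.

\begin{proposition}\label{rigid}
Let $R\le\Z^k$. Let $\mu$ be a probability measure on $X$ that is invariant under $a_t$ and $U_1$ and projects to $\mu_{X'}$. If $\mu(X_\m)=0$ for all $\m\notin R$, then $\mu$ is $H_R$-invariant.
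\end{proposition}

\begin{proposition}\label{inv}
For a.e.\ $s\in\I$, every limit measure of $s$ is $U_1$-invariant.
\end{proposition}

\begin{proposition}\label{mass}
For a.e.\ $s\in\I$, every limit measure $\mu$ of $s$ satisfies $\mu(X_\m)=0$ for all $\m\notin R_\varphi(s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{positive}]
Take $s$ satisfying the conclusions of Theorem \ref{base} and Propositions \ref{inv} and \ref{mass}. Let $R=R_\varphi(s)$ and let $\mu$ be a limit measure of $s$. The map $X\to X'$ is proper, so $\mu$ is an $a_t$-invariant probability measure projecting to $\mu_{X'}$. By Proposition \ref{rigid} it is $H_R$-invariant.

The fiber of $X_R$ over $\Z^d$ is the compact group
\[
\{\xi\in\Mat_{d\times k}(\R/\Z):\xi\m=0\text{ for all }\m\in R\}.
\]
It has finitely many components, and its identity component is the image of $W_R$. Hence $X_R$ is a finite union of closed $H_R$-orbits.

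Let $\m_1,\m_2,\dots$ be a basis of $R$. By the definition of $R$, each $\Lambda_{\m_i}(x_\varphi(s))$ contains a vector $v_i\in V^-$. Choose $w\in W$ with columns in $V^-$ and $w\m_i=-v_i$ for all $i$. Then $wx_\varphi(s)\in X_R$, and $a_twa_{-t}$ tends to the identity. So $\mu$ is supported on the closed orbit $H_Rwx_\varphi(s)$, which does not depend on $\mu$. This orbit has at most one $H_R$-invariant probability measure, so all limit measures of $s$ coincide. Finally, the orbit is $X$ if $R=\{0\}$ and is $\mu_X$-null otherwise.
\end{proof}

\section{Invariant measures}\label{s:rigid}

The analysis of subgroups containing $G'$ below follows \cite{DMS} and \cite[Section 3]{Z}.

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition for $U_1$. Since $a_t$ normalizes $U_1$, the measure $\tau$ is $a_t$-invariant. By Moore's theorem $\mu_{X'}$ is $U_1$-ergodic, so $\tau$-a.e.\ $\nu$ projects to $\mu_{X'}$.

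For such $\nu$ and $\m\in\Z^k$, at most one $z\in\R^d$ lies in $\Lambda_\m(x)$ for $\nu$-a.e.\ $x$. Indeed, the difference of two such vectors lies in $\mu_{X'}$-almost every lattice. Denote this vector by $z_\m(\nu)$ when it exists. The partially defined map $z_\m$ has closed graph, so it is Borel, and it is $a_t$-equivariant. Every finite $a_t$-invariant measure on $\R^d$ is concentrated at $0$. Also, $\nu(X_\m)=0$ for $\tau$-a.e.\ $\nu$ when $\m\notin R$. Hence $\tau$-a.e.\ $\nu$ has the following property:
\begin{equation}\label{zm}
\text{if }z_\m(\nu)\text{ exists, then }z_\m(\nu)=0\text{ and }\m\in R.
\end{equation}

Fix such a $\nu$. By Ratner's theorem \cite{Rat}, $\nu$ is the $H$-invariant probability measure on a closed orbit $Hx$ of a closed connected subgroup $H$. The projection of this orbit has full measure in $X'$, so $H$ surjects onto $G'$. By the Levi--Malcev theorem there is $w\in W$ such that $H_0=w^{-1}Hw$ contains $G'$. Then $H_0=G'\ltimes W'$ for a $G'$-submodule $W'$ of $W$. Thus $W'$ is the set of matrices whose rows lie in some subspace $V\subset\R^k$.

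Write $H_0w^{-1}x=H_0(1_d,\xi)\Gamma$. The stabilizer of $(1_d,\xi)\Gamma$ in $H_0$ is a lattice with discrete projection to $G'$. So it meets $W'$ in a lattice, and projects onto a subgroup of finite index in $SL_d(\Z)$ (see \cite[Theorem 1.13]{Rag}). The first fact says that $V$ is rational. By the second and Zariski density, there is $g\in SL_d(\Z)$ such that $1_d-g$ is invertible and $(1_d-g)\xi\in\Mat_{d\times k}(\Z)+W'$. Hence $\xi\in\Mat_{d\times k}(\mathbb Q)+W'$.

It follows that $V^\perp$ is spanned by integer vectors $\m$ with $\xi\m\in\Z^d$. For each of them $H_0(1_d,\xi)\Gamma\subset X_\m$, so $z_\m(\nu)=w\m$. By \eqref{zm}, $w\m=0$ and $\m\in R$. Therefore $w\in W'$ and $W_R\subset W'$, which gives $H=H_0\supset H_R$.
\end{proof}

\section{Unipotent invariance}\label{s:inv}

For $\sigma\ge0$ let $\mathcal D_\sigma$ be the dyadic partition of $\I$ into cubes with side in $(e^{-\sigma}/2,e^{-\sigma}]$. For $\sigma<0$ let $\mathcal D_\sigma=\{\I\}$. Let $\E_\sigma$ be the conditional expectation with respect to $\mathcal D_\sigma$.

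\begin{lemma}\label{lln}
Let $f_t$, $t\in\N$, be uniformly bounded measurable functions on $\I$. Let $\sigma'_t\le\sigma_t$ both be $\lambda t+O(\sqrt t)$. Then
\[
\frac1T\sum_{t\le T}\big(\E_{\sigma_t}f_t-\E_{\sigma'_t}f_t\big)\longrightarrow0\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
The terms with indices $t$ and $t'$ are orthogonal when $\sigma_t\le\sigma'_{t'}$. So each term is orthogonal to all but $O(\sqrt T)$ others, and the average has second moment $O(T^{-1/2})$. This is summable along fourth powers, which gives a.e.\ convergence along them. The terms are bounded and the ratio of consecutive fourth powers tends to $1$, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
For $z\in\Mat_{r\times n}(\R)$ and $t\geq 0$ we have
\begin{equation}\label{comm}
a_tx_\varphi(s+z)=(1_d,\xi_t)\,u(z_t)\,a_tx_\varphi(s),
\end{equation}
where $(z_t)_{il}=e^{(b_i+c_l)t}z_{il}$ and $\|\xi_t\|\ll e^{b_1t}\omega(\|z\|)$. Since $\alpha_1\lambda=b_1$, condition \eqref{W2} shows that $\xi_t\to0$ uniformly for $\|z\|=O(e^{-\lambda t})$.

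Fix $f\in C_c(X)$ and $h\in\R$. For $t\in\N$ put $\sigma_t=\lambda t+\sqrt t$, $\sigma'_t=\lambda t-\sqrt t$ and
\[
f_t(s)=\int_t^{t+1}\Big(f\big(u(hE_{11})a_{t'}x_\varphi(s)\big)-f\big(a_{t'}x_\varphi(s)\big)\Big)dt'.
\]
By \eqref{comm} and the uniform continuity of $f$, we have $f_t-\E_{\sigma_t}f_t\to0$ uniformly. For the same reason,
\[
f\big(u(hE_{11})a_{t'}x_\varphi(s)\big)=f\big(a_{t'}x_\varphi(s+he^{-\lambda t'}E_{11})\big)+o(1)
\]
uniformly in $s$. Translation by $he^{-\lambda t'}E_{11}$ changes a cube of $\mathcal D_{\sigma'_t}$ by a proportion $O(e^{-\sqrt t})$ of its measure. Hence $\E_{\sigma'_t}f_t\to0$ uniformly.

Lemma \ref{lln} now gives $\frac1T\sum_{t\le T}f_t\to0$ a.e. Apply this to all rational $h$ and to all $f$ in a countable uniformly dense subset of $C_c(X)$.
\end{proof}

\section{Visits to small boxes}\label{s:cells}

In this section $\phi:\Mat_{r\times n}(\R)\to\R^r$ is continuous, and $\psi_j\ge0$ are numbers such that
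\begin{equation}\label{psi}
\|\phi(s)-\phi(s')\|\le\psi_j+\tfrac12e^j\|s-s'\|\qquad(j=0,1,2,\dots).
\end{equation}
The \emph{homogeneous case} $\phi=0$, $\psi_j=0$ is allowed. Write the vectors of $\R^d$ as $(y,q)\in\R^r\times\R^n$, and put
\[
\mathcal L_\phi(s)=\{(\phi(s)+sq+p,\,q):(p,q)\in M\Z^d\}.
\]
This is a translate of the lattice $\mathcal L_0(s)=u(s)M\Z^d$. If $\|q\|\le e^{j+1}$, the function $y(s)=\phi(s)+sq+p$ satisfies
\begin{equation}\label{var}
\|y(s)-y(s')\|\le\psi_j+4ne^j\|s-s'\|.
\end{equation}
A \emph{cell of level $j$} is a set
\[
S=\{(y,q):\ |y_i|\le\epsilon_i\ \ (i\le r),\ \ |q_l|\le Q_l\ \ (l\le n),\ \ \|q\|\ge e^j\},
\]
where $0<\epsilon_i\le1$, $\epsilon_i\ge\psi_j$ and $1\le Q_l\le e^{j+1}$. Its \emph{size} is $\mathrm v(S)=\prod_i\epsilon_i\prod_lQ_l$.

\begin{lemma}\label{trans}
Let $S$ be a cell of level $j$, let $(p,q)\in M\Z^d$, and let $J$ be a cube of side $\delta$. Then
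\begin{equation}\label{local}
|\{s\in J:(\phi(s)+sq+p,q)\in S\}|\ll|J|\prod_{i=1}^r\min\Big(1,\frac{\epsilon_i}{e^j\delta}\Big).
\end{equation}
Moreover,
\begin{equation}\label{global}
|\{s\in\I:\mathcal L_\phi(s)\cap S\ne\emptyset\}|\ll\mathrm v(S).
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon=\min_i\epsilon_i$. For \eqref{local} we may assume that $e^j\le\|q\|\le e^{j+1}$ and $\epsilon<e^j\delta$. Choose $l$ with $|q_l|=\|q\|$. Fix all columns of $s$ except the $l$-th, which we call $z$. By \eqref{psi},
\[
\|y(z)-y(z')\|\ge\tfrac12e^j\|z-z'\|-\psi_j.
\]
So the preimage under $y$ of a cube of side $\epsilon$ has diameter at most $4\epsilon e^{-j}$. By \eqref{var}, the set $y(J)$ has diameter $O(e^j\delta)$. Its intersection with $\prod_i[-\epsilon_i,\epsilon_i]$ is therefore covered by $O\big(\epsilon^{-r}\prod_i\min(\epsilon_i,e^j\delta)\big)$ cubes of side $\epsilon$. Hence the relevant set of $z$ has measure $O\big(\prod_i\min(\epsilon_ie^{-j},\delta)\big)$, and \eqref{local} follows from Fubini's theorem.

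Only vectors with $\|p\|\ll e^j$ and $|q_l|\le Q_l$ for all $l$ contribute to \eqref{global}. There are $O(e^{rj}\prod_lQ_l)$ of them in $M\Z^d$. Sum \eqref{local} over them with $J=\I$.
\end{proof}

For a.e.\ $s$, no nonzero vector of $\mathcal L_0(s)$ has $y=0$. By discreteness, for such $s$ there is $\epsilon_0(s)>0$ with
\begin{equation}\label{small}
(y,q)\in\mathcal L_0(s)\setminus\{0\},\quad\|y\|\le\epsilon_0(s)\quad\Longrightarrow\quad\|q\|\ge1.
\end{equation}

\begin{lemma}\label{cover}
Let $K=d(d+3)$. For a.e.\ $s\in\I$ and all sufficiently large $T\in\N$ the following holds. If
\[
g=\diag(e^{\beta_1},\dots,e^{\beta_r},e^{-\beta_{r+1}},\dots,e^{-\beta_d}),\qquad\det g=1,\qquad0\le\beta_i\le T,
\]
then $g\mathcal L_0(s)$ has a fundamental domain of diameter at most $T^K$.
\end{lemma}

\begin{proof}
Suppose that $\|g(y,q)\|\le T^{-d-3}$ for such a $g$ and a nonzero $(y,q)\in\mathcal L_0(s)$. Then
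\[
|y_i|\le T^{-d-3}e^{-\lfloor\beta_i\rfloor},\qquad|q_l|\le e^{\lceil\beta_{r+l}\rceil},
\]
and $\|q\|\ge1$ by \eqref{small} if $T$ is large. So $(y,q)$ lies in one of $O(T^{d+1})$ homogeneous cells, each of size $O(T^{-d-3})$. By \eqref{global} and Borel--Cantelli, for a.e.\ $s$ this happens for only finitely many $T$. For all other $T$, Minkowski's second theorem bounds the last successive minimum of $g\mathcal L_0(s)$ by $O(T^{(d+3)(d-1)})$. The diameter of the Voronoi cell obeys the same bound.
\end{proof}

For integers $t\ge1$ and $0\le j\le c_1t$, we call
\[
D=D(t,j)=c_1t-j
\]
the \emph{depth} of the pair $(t,j)$.

\begin{proposition}\label{visits}
Suppose that for some set of pairs $(t,j)$ we are given cells $S_{t,j}$ of level $j$ such that, with uniform constants,
\begin{enumerate}
\item $\mathrm v(S_{t,j})\ll e^{-\sqrt D}$;
\item if $D\le\sqrt t$, then $\epsilon_i=e^{-b_it+O(\sqrt t)}$ and $Q_l=e^{c_lt+O(\sqrt t)}$ for all $i$ and $l$.
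\end{enumerate}
Then, for a.e.\ $s\in\I$, the upper density of
\[
\{t\in\N:\mathcal L_\phi(s)\cap S_{t,j}\ne\emptyset\text{ for some }j\text{ with }D(t,j)\ge L\}
\]
tends to $0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
The cells with $D>\sqrt t$ have total size $\ll\sum_tte^{-t^{1/4}}<\infty$. By \eqref{global}, for a.e.\ $s$ only finitely many of them are met.

Fix $L\in\N$. Let $\mathcal F_t$ be the family of the cells $S_{t,j}$ with $L\le D\le\sqrt t$. For such a cell put $\rho=e^{-j}\min_i\epsilon_i$. By (2) there is $C\ge1$ with $|\log\rho+\lambda t|\le C\sqrt t$. Set
\[
\sigma_t=\lambda t+C\sqrt t,\qquad\sigma'_t=\lambda t-2C\sqrt t.
\]
Let $f_t$ be the indicator function of the union of those cubes of $\mathcal D_{\sigma_t}$ that contain a point $s$ for which $\mathcal L_\phi(s)$ meets a cell of $\mathcal F_t$. For $S\in\mathcal F_t$, let $S^*$ be obtained by multiplying each $\epsilon_i$ by $6n$. It is a cell when $t$ is large. The cubes of $\mathcal D_{\sigma_t}$ have side at most $\rho$. So by \eqref{var}, if $f_t(s')=1$ then $\mathcal L_\phi(s')$ meets $S^*$ for some $S\in\mathcal F_t$.

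Let $s$ satisfy Lemma \ref{cover} and let $t$ be large. Let $J\in\mathcal D_{\sigma'_t}$ contain $s$, and let $\delta$ be its side. Fix $S\in\mathcal F_t$, of level $j$, and note that $\delta\ge\frac12e^{\sqrt t}\rho$. Suppose that $(p,q)$ gives a point of $S^*$ at some $s'\in J$. By \eqref{var}, at $s$ it gives a point of a box $P$, centered at $0$ and independent of $(p,q)$, whose sides are comparable to
\[
\max(\epsilon_i,e^j\delta)=e^{-b_it+O(\sqrt t)}\quad(i\le r),\qquad Q_l=e^{c_lt+O(\sqrt t)}\quad(l\le n).
\]
Here we used $e^j\delta=e^{-b_1t+O(\sqrt t)}$. The positive diagonal matrix of determinant one that maps $P$ to a cube satisfies the hypothesis of Lemma \ref{cover} with $T=\lceil\lambda t\rceil$. Hence the number of such $(p,q)$ is at most
\[
(|P|^{1/d}+2T^K)^d\ll|P|+t^{dK}.
\]
By \eqref{local}, each of them accounts for a proportion $O(\pi)$ of $J$, where $\pi=\prod_i\min(1,\epsilon_i/(e^j\delta))$. Now $\pi|P|\ll\mathrm v(S)$ and $\pi\le\rho/\delta\le2e^{-\sqrt t}$. Summing over $S\in\mathcal F_t$, we get
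\[
\E_{\sigma'_t}f_t(s)\ll\sum_{i\ge L}e^{-\sqrt i}+t^{dK+1}e^{-\sqrt t},
\]
with a constant independent of $L$. Since $\E_{\sigma_t}f_t=f_t$, Lemma \ref{lln} gives
\[
\limsup_{T\to\infty}\frac1T\sum_{t\le T}f_t(s)\ll\sum_{i\ge L}e^{-\sqrt i}\qquad\text{for a.e. }s.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{mass}}\label{s:mass}

Fix $\m\ne0$ and put $\phi=\varphi\m$. Then $\Lambda_\m(a_tx_\varphi(s))=a_t\mathcal L_\phi(s)$, and $\m\notin R_\varphi(s)$ means that no vector of $\mathcal L_\phi(s)$ has $y=0$. After multiplying $\omega$ by a constant we may assume $[\phi]\le1$. Then \eqref{psi} holds with
\[
\psi_j=\max_{\delta\ge0}\big(\omega(\delta)-\tfrac12e^j\delta\big).
\]
For $0\le j\le c_1t$, let $h(t,j)$ be the least nonnegative number such that
\begin{equation}\label{h}
\psi_j\le e^{h(t,j)-\min(b_1t,\gamma j)}.
\end{equation}

\begin{lemma}\label{psibounds}
We have $\sum_je^{nj}\psi_j^r<\infty$, and $h(t,j)=o(t)$ uniformly in $j$. There is $\kappa>0$ such that $h(t,j)=O(1)$ whenever $D(t,j)\le\kappa t$.
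\end{lemma}

\begin{proof}
If $\psi_j>0$, the maximum is attained at some $\delta\in(e^{-i-1},e^{-i}]$ with $i\ge0$, and
\begin{equation}\label{attained}
\psi_j\le\omega(\delta),\qquad e^j\le2\omega(\delta)/\delta.
\end{equation}
So $\psi_j\le\omega(e^{-i})$ and $e^j\le2e^{i+1}\omega(e^{-i})$. Summing first over the $j$ that belong to a given $i$, we obtain from \eqref{W1}
\[
\sum_je^{nj}\psi_j^r\ll\sum_ie^{ni}\omega(e^{-i})^d<\infty.
\]

If $\omega(\delta)\ll\delta^{\gamma'/(1+\gamma')}$ for some $\gamma'>0$, then \eqref{attained} gives $\delta\ll e^{-(1+\gamma')j}$, and so $\psi_j\ll e^{-\gamma'j}$. By \eqref{W3} this holds for every $\gamma'<\gamma$, which shows that $h(t,j)=o(t)$. By \eqref{W2} it holds for $\gamma'=b_1/c_1$, so $h$ is bounded if $\gamma=b_1/c_1$. Otherwise choose $\gamma'<\gamma$ and $\kappa>0$ with $\gamma'(c_1-\kappa)\ge b_1$. Then $\psi_j\ll e^{-b_1t}$ whenever $D\le\kappa t$.
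\end{proof}

\begin{proposition}\label{short}
For a.e.\ $s\in\I$ with $\m\notin R_\varphi(s)$, the upper density of
\[
\{t\in\N:\|a_tv\|\le e^{-L}\text{ for some }v\in\mathcal L_\phi(s)\}
\]
tends to $0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Say that $v=(y,q)$ has level $j\geq 0$ if $e^j\le\|q\|<e^{j+1}$.

\textbf{Step 1: exceptional vectors.} Call $v\in\mathcal L_\phi(s)$ exceptional if $\|q\|<1$ and $\|y\|\le1$, or if $v$ has level $j$ and $\|y\|\le\psi_j$. Since $y\ne0$, the second alternative requires $\psi_j>0$. For large $j$ it places $v$ in a cell of size $O(e^{nj}\psi_j^r)$. By Lemma \ref{psibounds}, \eqref{global} and Borel--Cantelli, for a.e.\ $s$ there are only finitely many exceptional vectors. Each of them satisfies $\|a_tv\|\to\infty$.

So if $t$ is large and $\|a_tv\|\le e^{-L}$, then $v$ has a level $j$, and
\begin{equation}\label{pair}
\|a_tv\|\le1,\qquad D=D(t,j)\ge L,\qquad\|y\|>\psi_j.
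\end{equation}
It suffices to bound the upper density of the $t$ that occur in pairs $(t,v)$ satisfying \eqref{pair}. Put
\[
\ell=\ell(t,j)=\sqrt D+rh(t,j),\qquad Y_t(v)=\max_ie^{b_it}|y_i|.
\]

\textbf{Step 2: pairs with $Y_t(v)\le e^{-\ell}$.} For such a pair, $\psi_j<\|y\|\le e^{-b_rt-\ell}$. For every $(t,j)$ with $\psi_j\le e^{-b_rt-\ell}$, define a cell $S_{t,j}$ of level $j$ by
\[
\epsilon_i=\max(e^{-b_it},\psi_j)\quad(i<r),\qquad\epsilon_r=e^{-b_rt-\ell},\qquad Q_l=\min(e^{c_lt},e^{j+1}).
\]
Then $v\in S_{t,j}$. By \eqref{h} we have $\epsilon_i\le e^{h(t,j)-\min(b_it,\gamma j)}$ for $i<r$. Using \eqref{gamma} with $z=j/t$, we get
\[
\mathrm v(S_{t,j})\ll\exp\Big(rh(t,j)-\ell-\sum_i\min(b_it,\gamma j)+\sum_l\min(c_lt,j)\Big)\le e^{-\sqrt D}.
\]
If $D\le\sqrt t$, then $h(t,j)=O(1)$ and $\gamma j\ge b_1t-O(\sqrt t)$. So hypothesis (2) of Proposition \ref{visits} also holds. By that proposition, the times in this step have upper density tending to $0$ as $L\to\infty$.

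\medskip
The remaining pairs satisfy \eqref{pair} and $e^{-\ell}<Y_t(v)\le1$. Call such a pair an \emph{$N$-pair}, where $N$ is the power of $2$ with $N\le D<2N$. Note that $L/2<N\le c_1t$. Put
\[
\zeta=\min\Big(\frac1{2d},\frac{b_r}{c_1}\Big),\qquad\eta=\frac\zeta{4\lambda}.
\]
An $N$-pair $(t,v)$ is \emph{crowded} if there is an $N$-pair $(t',v')$ with $v'\ne v$ and $|t-t'|\le\eta N$.

\textbf{Step 3: crowded pairs.} Here $v''=v-v'=(y'',q'')$ is a nonzero vector of $\mathcal L_0(s)$. If $L$ is large, then
\[
\|a_tv''\|\le2e^{\lambda\eta N}\le e^{\zeta N/2},\qquad\|q''\|\le2e^{c_1t+c_1\eta N-N+1}\le e^{c_1t-N/2}.
\]
In particular $\|y''\|\le e^{-b_rt/2}$. By \eqref{small}, for large $t$ the vector $v''$ has a level $j''$. We have $D(t,j'')\ge N/2\ge L/4$. Hence $v''\in S'_{t,j''}$, where $S'_{t,j}$ is the homogeneous cell of level $j$ given by
\[
\epsilon_i=e^{-b_it+\zeta D(t,j)}\le1,\qquad Q_l=\min(e^{c_lt+\zeta D(t,j)},e^{j+1}).
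\]
Since $Q_1\le e^{c_1t-D(t,j)+1}$, we have
\[
\mathrm v(S'_{t,j})\ll e^{-(1-(d-1)\zeta)D(t,j)}\le e^{-D(t,j)/2}.
\]
So Proposition \ref{visits} applies in the homogeneous case. The times of crowded pairs have upper density tending to $0$ as $L\to\infty$.

\textbf{Step 4: pairs that are not crowded.} We count their times in $(T/2,T]$. Fix $N$ with $L/2<N\le c_1T$, and cover $(T/2,T]$ by $O(T/N)$ intervals of length $\eta N$. Within one interval, all uncrowded $N$-pairs have the same vector $v$. We have $Y_{t'}(v)\ge e^{b_r(t'-t)}Y_t(v)$ for $t'\ge t$. So the interval contains at most $1+\ell_N/b_r$ of their times, where $\ell_N$ is the largest value of $\ell$ among the $N$-pairs with $t\in(T/2,T]$.

If $N\le\kappa T/4$, then $D\le\kappa t$, and $\ell_N\ll\sqrt N$ by Lemma \ref{psibounds}. There are only $O(1)$ other values of $N$, and for them $T/N=O(1)$ and $\ell_N=o(T)$. The total number of times is therefore
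\[
\ll\sum_{N>L/2}TN^{-1/2}+o(T)\ll TL^{-1/2}+o(T),
\]
where $N$ runs over powers of $2$. These times have upper density $O(L^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
Let $O_L$ be the set of $x\in X$ for which $\Lambda_\m(x)$ contains a vector of norm less than $e^{-L-\lambda}$. It is an open neighborhood of $X_\m$. If $t\ge1$ and $a_tx_\varphi(s)\in O_L$, then $\lfloor t\rfloor$ belongs to the set in Proposition \ref{short}. So for any limit measure $\mu$ of $s$, the mass $\mu(O_L)$ is at most the upper density of that set. Let $L\to\infty$, and recall that there are only countably many $\m$.
\end{proof}

\section{Proof of Theorem \ref{negative}}\label{s:neg}

Let $M=1_d$ and $\I=[0,1]^{rn}$, and assume (a), (b) or (c). None of these is compatible with $\omega(\delta)=O(\delta)$, so
\begin{equation}\label{superlinear}
\omega(\delta)/\delta\to\infty\qquad(\delta\to0).
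\end{equation}
We use two elementary facts. First, since $\omega(\delta')\ge\omega(\delta)\min(1,\delta'/\delta)$,
\begin{equation}\label{bump}
\|\Delta\|_\infty\le\epsilon,\quad\Lip\Delta\le\epsilon/\delta\quad\Longrightarrow\quad[\Delta]\le2\epsilon/\omega(\delta).
\end{equation}
Second, $[\sum_i\Delta_i]\le2\max_i[\Delta_i]$ if the maps $\Delta_i$ have disjoint supports.

Let $B\subset\R^d$ be a bounded open box and let $\theta>0$. For continuous $\phi:\I\to\R^r$ and $\epsilon>0$, let $A(\phi,\epsilon)$ be the set of $s\in\I$ such that
\[
|\{t\in[0,T]:a_t\mathcal L_\phi(s)\cap B\ne\emptyset\}|>\theta T\qquad\text{for some }T>1/\epsilon.
\]

\begin{proposition}\label{perturb}
There are $B$, $\theta>|B|$ and $C_0>0$ with the following property. For every Lipschitz $\phi:\I\to\R^r$ and every $\epsilon\in(0,1)$, there is $\Delta:\I\to\R^r$ such that
\[
\|\Delta\|_\infty<\epsilon,\qquad[\Delta]\le C_0,\qquad|A(\phi+\Delta,\epsilon)|>1-\epsilon.
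\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{negative}]
The space $\mathcal H=\{\phi:\I\to\R^r:[\phi]\le2C_0\}$ is complete in the uniform norm. Since $B$ is open, Fatou's lemma (in $t$, then in $s$) shows that
\[
\mathcal G_\epsilon=\{\phi\in\mathcal H:|A(\phi,\epsilon)|>1-\epsilon\}
\]
is open. We claim that it is dense. Lipschitz maps $\phi$ with $[\phi]<2C_0$ are dense in $\mathcal H$: extend as in Section \ref{s:red}, mollify, and multiply by a constant slightly less than $1$. For such a $\phi$, use \eqref{superlinear} to choose $\delta_0$ with $\delta\Lip\phi\le C_0\omega(\delta)$ for $\delta\le\delta_0$. Then $\phi+\Delta\in\mathcal H$ whenever $[\Delta]\le C_0$ and $2\|\Delta\|_\infty\le(2C_0-[\phi])\omega(\delta_0)$. As $\mathcal G_{\epsilon'}\subset\mathcal G_\epsilon$ for $\epsilon'<\epsilon$, the claim follows from Proposition \ref{perturb}.

For $m\in\Z\setminus\{0\}$ and $(p,q)\in\Z^d$, the condition
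\[
|\{s\in\I:m\phi(s)+sq+p=0\}|<\epsilon
\]
also defines an open subset of $\mathcal H$. It is dense, because adding to $\phi$ any constant outside a countable set makes this measure zero. By Baire's theorem there is $\phi\in\mathcal H$ that lies in all these open sets, for all rational $\epsilon\in(0,1)$.

Let $\varphi$ have first column $\phi$ and constant remaining columns. By Fubini's theorem, \eqref{null} holds for almost every choice of the constants. Let $\m=(1,0,\dots,0)$ and $Z=\{x:\Lambda_\m(x)\cap\overline B\ne\emptyset\}$. This set is closed, and integration over the fibers of $X\to X'$ gives $\mu_X(Z)\le|B|<\theta$. The sets $A(\phi,\epsilon)$ shrink as $\epsilon$ decreases, and have measure greater than $1-\epsilon$, so they all have full measure. Thus for a.e.\ $s$ the orbit of $x_\varphi(s)$ visits $Z$ with upper frequency at least $\theta$. Such a point is not generic for $\mu_X$.
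\end{proof}

\subsection{Proof of Proposition \ref{perturb} in cases (a) and (b)}
Let $\phi$ be Lipschitz and let $\kappa,\eta\in(0,1)$. A closed cube $J\subset\I$, with side $\delta$ and center $s_0$, is \emph{$(\kappa,\eta)$-good} if there are $(p,q)\in\Z^d$, $I\subset\{1,\dots,r\}$ and $T>1/\eta$ such that, with $y(s)=\phi(s)+sq+p$:
\begin{itemize}
\item $\|q\|\le\eta\omega(\delta)/\delta$, and $|y_i(s_0)|\le\eta\omega(\delta)$ for $i\in I$;
\item if $v^*(s)$ denotes $(y(s),q)$ with the entries $y_i$, $i\in I$, replaced by $0$, then $\|a_tv^*(s)\|\le\eta$ for all $s\in J$ and $t\in[(1-\kappa)T,T]$.
\end{itemize}

\begin{lemma}\label{gooda}
Assume {\rm(a)}, and suppose that $\phi$ is constant on an open set $\mathcal O\subset\I$. For each $\eta$, a.e.\ $s_0\in\mathcal O$ is the center of arbitrarily small $(1/2,\eta)$-good cubes.
\end{lemma}

\begin{proof}
For $Q>0$ let $\delta_Q$ be the largest $\delta\in(0,1]$ with $\omega(\delta)/\delta\ge Q$, and let $\Psi(Q)=\omega(\delta_Q)$. Then $\Psi$ is nonincreasing, and $\delta_Q\to0$ as $Q\to\infty$. For an integer $j$, consider the $i\ge0$ with $e^j\le e^i\omega(e^{-i})<e^{j+1}$. They satisfy $\omega(e^{-i})\le\Psi(e^j)$ and $\omega(e^{-i})\asymp e^{j-i}$. So they contribute $O(e^{nj}\Psi(e^j)^r)$ to the divergent series $\sum_ie^{ni}\omega(e^{-i})^d$. Hence $\sum_{j\geq 0}e^{nj}\Psi(e^j)^r=\infty$, and the nonincreasing function $\Psi_\eta(Q)=\eta\Psi(Q/\eta)$ satisfies
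\[
\sum_{Q\ge1}Q^{n-1}\Psi_\eta(Q)^r=\infty.
\]
Under this condition the inhomogeneous Khintchine--Groshev theorem (\cite[Chapter 1]{Spr}; see also \cite[Section 1.1]{AR}) says the following. For each $z\in\R^r$ and a.e.\ $s_0$, there are infinitely many $(p,q)\in\Z^d$ with $\|z+s_0q+p\|\le\Psi_\eta(\|q\|)$.

Let $z$ be the value of $\phi$ on $\mathcal O$. For a solution with $\|q\|$ large, take $\delta=\delta_{\|q\|/\eta}$ and $I=\{1,\dots,r\}$. Then $v^*(s)=(0,q)$, and any sufficiently large $T$ works.
\end{proof}

\begin{lemma}\label{goodb}
Assume {\rm(b)}. There is $\kappa$ such that, for each Lipschitz $\phi$ and each $\eta$, a.e.\ $s_0\in\I$ is the center of arbitrarily small $(\kappa,\eta)$-good cubes.
\end{lemma}

\begin{proof}
There is $\gamma'\in(0,\gamma)$ such that $\omega(\delta)\ge\delta^{\gamma'/(1+\gamma')}$ along a sequence $\delta\to0$. By the minimality of $\gamma$, there is $z>0$ such that the numbers $b'_i=\min(b_i,\gamma'z)$ and $c'_l=\min(c_l,z)$ satisfy $\sum b'_i<\sum c'_l$. Choose $\kappa>0$ with
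\[
\vartheta:=(1-2\kappa)\sum c'_l\Big/\sum b'_i>1.
\]
For $\delta$ in the sequence define $T$ by $\delta=e^{-(1+\gamma')zT}$. Then $\omega(\delta)\ge e^{-\gamma'zT}$ and $\omega(\delta)/\delta\ge e^{zT}$.

Apply Lemma \ref{cover}, which does not involve $\omega$, to the diagonal matrix $g$ with entries $e^{\vartheta b'_iT}$ and $e^{-(1-2\kappa)c'_lT}$. For a.e.\ $s_0$ and large $T$, the translate $g\mathcal L_\phi(s_0)$ of $g\mathcal L_0(s_0)$ contains a vector of norm at most $T^{O(1)}$. This gives $(p,q)$ with
\[
|y_i(s_0)|=o(e^{-b'_iT}),\qquad|q_l|=o(e^{(1-\kappa)c'_lT}).
\]
Let $I=\{i:b_i\ge\gamma'z\}$. Since $\|q\|=o(e^{zT})$, the first condition for a good cube holds when $T$ is large. On the cube of side $\delta$ centered at $s_0$, the function $y$ varies by $o(e^{zT}\delta)=o(e^{-\gamma'zT})$. So $|y_i(s)|=o(e^{-b_iT})$ there for $i\notin I$. With the bound on $q$, this gives the second condition.
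\end{proof}

Take $\kappa$ from the relevant lemma. Put $\theta=\kappa/2$ and $C_0=1$, and let $B$ be an open cube around $0$ with $|B|<\theta$. Let $\phi$ and $\epsilon$ be given.

In case (a) we first modify $\phi$. For $\epsilon'\in(0,1)$ and $N\in\N$, let $\Sigma:[0,1]\to[0,1]$ be the continuous function that equals $i/N$ on $[i/N,(i+1-\epsilon')/N]$ for $0\le i<N$, is affine on the remaining intervals, and has $\Sigma(1)=1$. Let $\Sigma$ act on $\I$ entrywise. If $\epsilon'$ is small, the Lipschitz map $\phi\circ\Sigma$ is constant on each of finitely many open cubes of total measure greater than $1-\epsilon/3$. The map $\phi\circ\Sigma-\phi$ has norm $O(1/N)$, and its Lipschitz constant is bounded independently of $N$. By \eqref{bump} and \eqref{superlinear}, $[\phi\circ\Sigma-\phi]\to0$ as $N\to\infty$. So we may replace $\phi$ by $\phi\circ\Sigma$, at an arbitrarily small cost in both $\|\cdot\|_\infty$ and $[\cdot]$.

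In both cases, Vitali's covering theorem now gives finitely many disjoint $(\kappa,\eta)$-good cubes of total measure greater than $1-\epsilon/2$. We take their sides so small that $\Lip\phi\le\eta\omega(\delta)/\delta$. For each of these cubes $J$, choose $\chi_J:\I\to[0,1]$ supported in $J$, equal to $1$ on a set of measure $(1-\epsilon/2)|J|$, and with $\Lip\chi_J\ll_\epsilon1/\delta$. Let $\Delta_J$ have entries $-\chi_Jy_i$ for $i\in I$, and $0$ otherwise. Then
\[
\|\Delta_J\|_\infty\ll\eta\omega(\delta),\qquad\Lip\Delta_J\ll_\epsilon\eta\omega(\delta)/\delta.
\]
By \eqref{bump}, the sum $\Delta=\sum_J\Delta_J$ satisfies $\|\Delta\|_\infty+[\Delta]\ll_\epsilon\eta$. If $\chi_J(s)=1$, then $v^*(s)\in\mathcal L_{\phi+\Delta}(s)$. For small $\eta$ all such $s$ lie in $A(\phi+\Delta,\epsilon)$, and they have total measure greater than $1-\epsilon$. \qed

\subsection{Proof of Proposition \ref{perturb} in case (c)}
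Here we perturb on a positive proportion of all scales. Fix a compact set $\mathcal K\subset X'$ whose interior has measure greater than $1-2^{-rn-1}$. Choose $\rho$ so that every translate of every lattice in $\mathcal K$ contains a vector of norm at most $\rho$. Let $\tau$ be large, with $e^{\lambda\tau}\in\N$, and put $t_j=j\tau$. The constants $C_1$ and $C_2$ below depend only on $\rho$ and the weights.

Choose $j_0$ with $\Lip\phi\le e^{c_1t_{j_0}}$, and put $\phi_{j_0}=\phi$. Suppose that $\phi_j$ is defined and that $\Lip\phi_j\le e^{c_1t_j}$. Divide $\I$ into cubes of side $e^{-\lambda t_j}$. Call such a cube $J$ \emph{active} if it contains a point $s_J$ with $a_{t_j}\mathcal L_0(s_J)\in\mathcal K$.

For an active $J$, choose $(p,q)\in\Z^d$ such that $y(s)=\phi_j(s)+sq+p$ satisfies $\|a_{t_j}(y(s_J),q)\|\le\rho$. Then $\Lip y\le(n\rho+1)e^{c_1t_j}$, so $y$ varies by at most $(n\rho+1)e^{-b_1t_j}$ on $J$. Let $\chi_J:\I\to[0,1]$ be supported in $J$, equal to $1$ on the concentric cube $\frac12J$ of half the side, and satisfy $\Lip\chi_J\le4e^{\lambda t_j}$. Put
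\[
\Delta_j=-\sum_{J\text{ active}}\chi_J\cdot(y_1,0,\dots,0),\qquad\phi_{j+1}=\phi_j+\Delta_j,
\]
where each term uses the function $y$ of its cube. For a suitable $C_1$,
\[
\sup_{s\in J}\|a_{t_j}(y(s),q)\|\le C_1,\qquad\|\Delta_j\|_\infty\le C_1e^{-b_1t_j},\qquad\Lip\Delta_j\le C_1e^{c_1t_j}.
\]
If $\tau$ is large, then $\Lip\phi_{j+1}\le e^{c_1t_{j+1}}$, and the induction continues.

Let $\Delta=\sum_{j\ge j_0}\Delta_j$. We have $\|\Delta\|_\infty<\epsilon$ if $j_0$ is large. For $\delta=\|s-s'\|$, assumption (c) gives
\[
\|\Delta(s)-\Delta(s')\|\le C_1\sum_{j\geq 0}\min(2e^{-b_1t_j},e^{c_1t_j}\delta)\ll\delta^{\alpha_1}\ll\omega(\delta).
\]
So $[\Delta]\le C_0$, with $C_0$ independent of $\phi$ and $\epsilon$.

The map $\phi+\Delta$ differs from $\phi_{j+1}$ only in its first entry, and by at most $2C_1e^{-b_1t_{j+1}}$. Let $s\in\frac12J$ for a cube $J$ that is active at step $j$. Then for all $t\in[t_j,t_j+1]$, the set $a_t\mathcal L_{\phi+\Delta}(s)$ meets
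\[
B=\{v\in\R^d:\|v\|<C_2,\ |v_1|<C_2e^{-b_1\tau}\},\qquad C_2=3C_1e^{b_1}.
\]

It remains to count these $j$. Multiplication by $e^{\lambda\tau}$ is ergodic on $(\R/\Z)^{rn}$. So a.e.\ $s$ lies in the middle cube $\frac12J$ at step $j$ for a set of $j$ of density $2^{-rn}$.

Moreover, for a.e.\ $s$ the sequence $a_{t_j}\mathcal L_0(s)$ equidistributes in $X'$. Indeed, any weak* limit $\nu$ of its averages is $a_\tau$-invariant, and $\tau^{-1}\int_0^\tau(a_t)_*\nu\,dt=\mu_{X'}$ by Theorem \ref{base}. Since $\mu_{X'}$ is $a_\tau$-ergodic, this forces $\nu=\mu_{X'}$. So the cube containing $s$ is active for a set of $j$ of lower density greater than $1-2^{-rn-1}$.

Hence, for a.e.\ $s$, the set $a_t\mathcal L_{\phi+\Delta}(s)$ meets $B$ for a set of $t$ of lower density at least $2^{-rn-1}/\tau$. Put $\theta=2^{-rn-2}/\tau$. Then $A(\phi+\Delta,\epsilon)$ has full measure, and $|B|=(2C_2)^de^{-b_1\tau}<\theta$ if $\tau$ is large. \qed

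\section{Proof of Corollary \ref{variant}}\label{s:var}

We follow the change of variables in \cite[Section 8]{Z}. Let $s_0$ be a point where the differential is invertible, and put $M=g(s_0)$. Near $s_0$ write $g(s)=P(s)u(\tilde s)M$ with $P(s)$ block lower triangular. Then $g(s)^{-1}V^-=M^{-1}u(-\tilde s)V^-$, so $s\mapsto\tilde s$ is a $C^1$ diffeomorphism near $s_0$.

Let $\varphi(\tilde s)$ consist of the first $r$ rows of $u(\tilde s)M\xi(s)$. On a small neighborhood this map is in $C^\omega$. There is $w(s)\in W$ with columns in $V^-$ such that
\[
g(s)(1_d,\xi(s))\Gamma=h\,x_\varphi(\tilde s),\qquad h=P(s)\,(1_d,w(s)).
\]
For the standard flow, $a_tha_{-t}$ converges in $G$ as $t\to\infty$. Since $\mu_X$ is $G$-invariant, the point $hx_\varphi(\tilde s)$ is generic for $\mu_X$ if and only if $x_\varphi(\tilde s)$ is. Finally, $\m\in R_\varphi(\tilde s)$ if and only if $u(\tilde s)M(\xi(s)\m+\Z^d)$ meets $V^-$, that is, $\xi(s)\m\in g(s)^{-1}V^-+\Z^d$. The corollary now follows from Theorem \ref{positive}. \qed

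\end{document}
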